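\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\XX{\mathcal X}
\newcommand\LL{\mathcal L}
\newcommand\DD{\mathcal D}
\newcommand\VV{\mathcal V}
\newcommand\UU{\mathcal U}
\newcommand\Alg{\mathcal A}
\newcommand\La{\Lambda}
\newcommand\Om{\Omega}
\newcommand\om{\omega}
\newcommand\si{\sigma}
\newcommand\eps{\varepsilon}
\newcommand\wt{\widetilde}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\ch{\operatorname{ch}}
\newcommand\tr{\operatorname{tr}}
\newcommand\id{\operatorname{id}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

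\begin{document}

\title[Macdonald corners processes]{Macdonald corners processes and quantum Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extended Gelfand--Tsetlin graph and its $(q,t)$-deformation are built on lattices that are fixed in advance. We show that these lattices are forced. For all $q,t\in(0,1)$, the coherency relation for Macdonald polynomials has a positive solution at a real point if and only if that point is a vertex of an extended graph, possibly padded with zeros. This yields the classification of all Macdonald corners processes on the real line. For $t=q$ we identify these processes with the spectra of corners of random quantum Hermitian matrices, and we classify the ergodic invariant states on the algebra of infinite quantum Hermitian matrices. The result is a quantum analogue of the theorem of Pickrell and Olshanski--Vershik, and it gives the $q$-zw-measures a representation-theoretic meaning.
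\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic result of asymptotic representation theory, due to Pickrell \cite{Pi} and Olshanski--Vershik \cite{OV}, describes the ergodic $U(\infty)$-invariant measures on infinite Hermitian matrices. If one keeps only the spectra of the $N\times N$ corners, it becomes a description of the entrance boundary of a Markov chain. The transition probabilities of that chain are the Dixon--Anderson kernels, which make sense for every value of the Jack parameter (see Assiotis--Najnudel \cite{AN}).

A $q$-version of the chain was discovered by Gorin and Olshanski \cite{GO}. It lives on the \emph{extended Gelfand--Tsetlin graph}. Olshanski \cite{O2} then lifted it to the level of Macdonald polynomials and found its boundary.

This theory differs from the classical one in two respects. First, its states are not arbitrary real spectra, but configurations on certain lattices that are part of the definition. Second, there are no matrices behind it: as far as we know, the extended graph has not been given a representation-theoretic interpretation, even for $t=q$. We address both points in three theorems.

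\smallskip
$\bullet$ Theorem A (section \ref{resA}) shows that positivity alone forces the lattices, for all $q,t\in(0,1)$.

\smallskip
$\bullet$ Theorem B (section \ref{resB}) classifies the Macdonald corners processes on the real line, with no assumption on their support.

\smallskip
$\bullet$ Theorem C (section \ref{resC}) shows that for $t=q$ the extended graph governs the branching of quantum Hermitian matrices, and it classifies the ergodic invariant states for matrices of infinite size.

\subsection{The coherency relation}
Fix $q,t\in(0,1)$. Let $\Sym(N)$ be the algebra of real symmetric polynomials in $N$ variables, and let $P_{\nu\mid N}\in\Sym(N)$ be the Macdonald polynomial indexed by a partition $\nu$ with $\ell(\nu)\le N$ \cite{M}. We write $P_\nu$ for the corresponding symmetric function and set
$$
(z)_\nu:=\prod_{(i,j)\in\nu}(1-zq^{j-1}t^{1-i}).
$$
Define a linear map $\LL_N:\Sym(N-1)\to\Sym(N)$ by
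\begin{equation}\label{eqL}
\LL_NP_{\nu\mid N-1}:=\frac{(t^{N-1})_\nu}{(t^N)_\nu}\,P_{\nu\mid N}.
\end{equation}

Let $\R^{(N)}$ denote the space of unordered $N$-tuples of real numbers. By a \emph{spectrum of size $N$} we mean the multiset of complex roots of a real monic polynomial of degree $N$. Elements of $\Sym(N)$ take real values on spectra.

\begin{definition}\label{deflink}
A \emph{link} at a spectrum $X$ of size $N\ge2$ is a probability measure $\mu$ on $\R^{(N-1)}$, with finite moments, that satisfies the \emph{coherency relation}
\begin{equation}\label{eqcoh}
\int f\,d\mu=(\LL_Nf)(X),\qquad f\in\Sym(N-1).
\end{equation}
\end{definition}

In the Jack limit a link exists at every point of $\R^{(N)}$, namely the Dixon--Anderson kernel.

\subsection{Admissible configurations}
\begin{definition}
A subset $X\subset\R\setminus\{0\}$ is \emph{admissible} if its positive points can be listed as an empty, finite or infinite sequence $x_1,x_2,\dots$ with
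$$
x_{i+1}/x_i\in tq^{\Z_{\ge0}}\quad\text{for all $i$},
$$
and the same is true of its negative points. Let $\XX_\infty$ be the set of all admissible subsets. Let $\XX_N\subset\XX_\infty$ consist of those with at most $N$ points; we embed $\XX_N$ in $\R^{(N)}$ by adding zeros.
\end{definition}

We encode $X\in\XX_\infty$ by its two sequences, padded with zeros, and use the topology of coordinatewise convergence. Let $\|X\|$ be the largest modulus of a point of $X$, with $\|\varnothing\|=0$. The sets $\XX_\infty[\rho]:=\{X:\|X\|\le\rho\}$ are compact. Since $|x_i|\le\rho t^{i-1}$, symmetric functions are continuous on them, and they separate points.

Given $\zeta_+>0>\zeta_-$, let $\wt\Om(\zeta)$ consist of those $X\in\XX_\infty$ for which the two sequences, when nonempty, start in $\zeta_+q^\Z$ and $\zeta_-q^\Z$, respectively. Let $\Om_N(\zeta)$ be the set of its $N$-point elements. This is the $N$th level of the extended Gelfand--Tsetlin graph, and $\XX_\infty$ is the union of the sets $\wt\Om(\zeta)$ over all $\zeta$.

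Besides Okounkov's integral formula, we use the following results of \cite{O2}.

\smallskip
(O1) \cite[Theorem A and Theorem 6.3]{O2} At every $X\in\XX_N$ there is a link $\La^N_{N-1}(X,\cdot)$. It is concentrated on a countable set of $Y\in\XX_{N-1}$ with $\|Y\|\le\|X\|$. If $X\in\Om_N(\zeta)$, then its atoms are precisely those $Y\in\Om_{N-1}(\zeta)$ that interlace with $X$.

\smallskip
(O2) \cite[Lemma 8.3]{O2} Write $\La^N_K$ for the composition of links from level $N$ to level $K$. There is a constant $c=c(q,t)>0$ such that $\La^N_1(X,\cdot)$ gives mass at least $c$ to a point of modulus $\|X\|$.

\smallskip
(O3) \cite[Theorem 8.1]{O2} For every $X\in\XX_\infty$ there are probability measures $\La^\infty_N(X,\cdot)$ on $\XX_N\cap\XX_\infty[\|X\|]$, consistent with the links, such that
\begin{equation}\label{eqinf}
\int P_{\nu\mid N}(Y)\,\La^\infty_N(X,dY)=(t^N)_\nu P_\nu(X).
\end{equation}

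These measures are determined by their moments. Hence they do not depend on the choice of $\zeta$, and they depend on $X$ in a weakly continuous way when $\|X\|$ stays bounded.

\subsection{Positivity forces the lattices (Theorem A)}\label{resA}

\begin{theoremA}
Let $q,t\in(0,1)$ and let $X$ be a spectrum of size $N\ge2$. A link at $X$ exists if and only if $X\in\XX_N$. In that case it is unique.
\end{theoremA}

\noindent\emph{Comments} 1. The `if' part is (O1). The converse says that positivity of a single link makes the spectrum real and puts it on an extended graph. There are exactly two chains of points, one for each sign, and their starting points are the only continuous parameters.

\smallskip
2. No genericity is assumed: $X$ may have multiple or zero points, and $q$ and $t$ may be multiplicatively dependent. At such points Okounkov's $q$-integral can be singular, so one cannot simply inspect the signs of its terms.

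\subsection{Macdonald corners processes (Theorem B)}\label{resB}

\begin{definition}
A \emph{Macdonald corners process} is a sequence of random elements $X_N\in\R^{(N)}$, $N=1,2,\dots$, such that for each $N\ge2$ the conditional law of $X_{N-1}$ given $X_N,X_{N+1},\dots$ is almost surely a link at $X_N$.
\end{definition}

\begin{theoremB}
Let $q,t\in(0,1)$. In any Macdonald corners process, almost surely $X_N\in\XX_N$ for all $N$, and $X_N$ converges to a limit $X_\infty\in\XX_\infty$. The conditional law of $X_N$ given $X_\infty$ is $\La^\infty_N(X_\infty,\cdot)$.

Passing from the law of the process to the law of $X_\infty$ is an affine bijection onto the set of all probability measures on $\XX_\infty$. In particular, the extreme processes are parametrized by $\XX_\infty$.
\end{theoremB}

For processes assumed to live on the sets $\Om_N(\zeta)$, the boundary was found in \cite{O2}. Earlier cases were treated by Gorin \cite{G}, Gorin--Olshanski \cite{GO}, Olshanski \cite{O1} and Cuenca \cite{Cu}.

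\subsection{Quantum Hermitian matrices (Theorem C)}\label{resC}
Now let $t=q$, so that $P_\nu$ is the Schur function $s_\nu$. Put $v:=q^{1/2}$ and define a real symmetric operator $R$ on $\C^N\otimes\C^N$ by
\begin{equation}\label{eqR}
R(e_i\otimes e_j)=\begin{cases}
e_j\otimes e_i+(v^{-1}-v)\,e_i\otimes e_j,& i<j,\\
v^{-1}e_i\otimes e_i,& i=j,\\
e_j\otimes e_i,& i>j.
\end{cases}
\end{equation}
The algebra $\Alg_N$ of \emph{quantum Hermitian matrices}, also known as the reflection equation algebra, is the unital $*$-algebra generated by the entries of an $N\times N$ matrix $Z=(z_{ij})$ subject to
\begin{equation}\label{eqRE}
RZ_1RZ_1=Z_1RZ_1R,\qquad z_{ij}^*=z_{ji}.
\end{equation}
A subscript indicates the tensor factor in which a matrix acts. At $q=1$ this is the algebra of polynomials on Hermitian matrices.

The compact quantum group $U_q(N)$ acts on $\Alg_N$ by conjugation. The algebra of invariants is central, and there is a natural isomorphism $\ch_N$ from $\Sym(N)\otimes\C$ onto it (section \ref{sect5}). One should think of $\ch_N(f)$ as the value of $f$ at the spectrum of $Z$. Let $E_N$ be the averaging over $U_q(N)$. To each spectrum $X$ of size $N$ we attach the invariant linear functional
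$$
\om_X(a):=\bigl(\ch_N^{-1}E_N(a)\bigr)(X),\qquad a\in\Alg_N.
$$
It is the analogue of integration over the orbit with spectrum $X$.

The upper left corner of $Z$ again satisfies \eqref{eqRE}. This gives homomorphisms $\Alg_{N-1}\to\Alg_N$, and we set $\Alg_\infty:=\varinjlim\Alg_N$.

A \emph{state} is a normalized positive linear functional. It is \emph{$\rho$-bounded} if
\begin{equation}\label{eqbdd}
\om\Bigl(\sum_{i,j}a_i^*(\rho\,\delta_{ij}\pm z_{ij})a_j\Bigr)\ge0
\end{equation}
for all finite families $(a_i)$, that is, if $-\rho\le Z\le\rho$ in its GNS representation. It is \emph{bounded} if this holds for some $\rho>0$. A state on $\Alg_\infty$ is \emph{invariant} if its restriction to each $\Alg_N$ is $U_q(N)$-invariant.

\begin{theoremC}
Let $t=q\in(0,1)$.

{\rm(i)} The functional $\om_X$ on $\Alg_N$ is a state if and only if $X\in\XX_N$. These are the extreme bounded invariant states of $\Alg_N$, and their branching rule is
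\begin{equation}\label{eqbranch}
\om_X\big|_{\Alg_{N-1}}=\sum_Y\La^N_{N-1}(X,Y)\,\om_Y.
\end{equation}

{\rm(ii)} For each $X\in\XX_\infty$ there is a unique invariant state $\om_X$ on $\Alg_\infty$ such that $\om_X(\ch_N(s_\nu))=(q^N)_\nu\,s_\nu(X)$ whenever $\ell(\nu)\le N$. The formula
\begin{equation}\label{eqdec}
\om=\int_{\XX_\infty}\om_X\,M(dX)
\end{equation}
defines a bijection between probability measures $M$ on $\XX_\infty[\rho]$ and $\rho$-bounded invariant states $\om$ on $\Alg_\infty$. Thus the ergodic {\rm(}that is, extreme{\rm)} bounded invariant states are exactly the $\om_X$, $X\in\XX_\infty$.

{\rm(iii)} In the state \eqref{eqdec}, the spectra of the corners form the Macdonald corners process whose limit has law $M$. For every symmetric function $f$, the operators $\ch_N(f)$ converge strongly in the GNS representation to a central element of the von Neumann algebra. The representations attached to distinct $X\in\XX_\infty$ are disjoint.
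\end{theoremC}

\noindent\emph{Comments} 1. De Commer and Moore \cite{DM} determined which central characters occur in bounded $*$-representations of $\Alg_N$. Up to normalization their list is $\XX_N$, so the first assertion of (i) is essentially theirs. Here it is obtained differently, from Theorem A. The branching rule \eqref{eqbranch} and claims (ii) and (iii) appear to be new.

\smallskip
2. The commutative subalgebra generated by the centres of the corners is considered by Gurevich and Saponov \cite{GS}. Sato \cite{Sa} interpreted Gorin's non-extended graph \cite{G} through characters of a quantum version of $U(\infty)$. In our picture that graph describes positive definite matrices, and the extension to two-sided configurations is the passage to indefinite ones.

\smallskip
3. The classical ergodic measures depend on a sequence of limiting eigenvalues and on two further parameters, responsible for a scalar and a Gaussian component. For $q<1$ these two parameters are absent. For example, the identity matrix corresponds to $X=\{1,q,q^2,\dots\}$.

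\smallskip
4. Theorems A and B hold for all $(q,t)$, but we have no matrix model of the whole chain when $t\ne q$.

\subsection{The $q$-zw-measures}\label{sectzw}
For suitable parameters $\alpha,\beta,\gamma,\delta$, the probability measures
$$
M_N(X)\;\propto\;\prod_{i<j}(x_i-x_j)^2\prod_{x\in X}|x|\,\frac{(\alpha x;q)_\infty(\beta x;q)_\infty}{(\gamma q^{1-N}x;q)_\infty(\delta q^{1-N}x;q)_\infty},\qquad X\in\Om_N(\zeta),
$$
are consistent with the links at $t=q$ \cite{GO}, \cite{O3}. Their limit is the boundary $q$-zw-measure, which was introduced as a quantization of harmonic analysis on $U(\infty)$.

By Theorem C, the $M_N$ are the spectral laws of the corners of a unique invariant random quantum Hermitian matrix, and the boundary $q$-zw-measure is its ergodic decomposition. This is the role played classically by the decomposition of the Hua--Pickrell measures \cite{BO}. The degenerate series has bounded support and is covered by Theorem C as stated; for the other series see section \ref{sectunb}.

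\subsection{Organization of the paper}
In section \ref{sect2} we write the map $\LL_N$ as a determinant that is valid at every spectrum. Theorems A and B are proved in sections \ref{sect3} and \ref{sect4}. Section \ref{sect5} shows that $\LL_N$ is averaging over the quantum unitary group, and section \ref{sect6} contains the proof of Theorem C.

\section{The coherency relation as a determinant}\label{sect2}

In this section and the next we fix a spectrum $X=(x_1,\dots,x_N)$ and put
$$
n:=N-1,\qquad \si(y):=\prod_{s=1}^N(y-x_s).
$$
Introduce the $q$-difference operator
\begin{equation}\label{eqD}
(\DD F)(y):=\frac{\si(y)F(y)-\si(ty)F(qy)}{y}.
\end{equation}
The numerator vanishes at $0$, so $\DD$ acts on polynomials and on smooth functions. It is the operator of the Pearson equation for Okounkov's weight, or a coboundary in the sense of Aomoto \cite{Ao}.

The leading term of $\DD y^m$ is $(1-t^Nq^m)y^{m+n}$. Hence the image of $\DD$ on polynomials is a complement to the polynomials of degree less than $n$. Let $\ell_1,\dots,\ell_n$ be the linear functionals on polynomials that vanish on this image and satisfy $\ell_r(y^{j-1})=\delta_{rj}$ for $1\le j\le n$. Their moments are polynomials in the coefficients of $\si$.

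For smooth functions $\phi_1,\dots,\phi_n$ set
$$
[\phi_1,\dots,\phi_n](y_1,\dots,y_n):=\frac{\det[\phi_j(y_r)]}{\det[y_r^{j-1}]}.
$$
This equals the determinant of the divided differences $\phi_j[y_1,\dots,y_r]$. Therefore it extends to a continuous symmetric function on $\R^n$, and on any cube it is bounded by $n!$ times the product of the $C^{n-1}$-norms of the $\phi_j$.

\begin{lemma}\label{lemdet}
For any polynomials $\phi_1,\dots,\phi_n$,
\begin{equation}\label{eqdet}
\bigl(\LL_N[\phi_1,\dots,\phi_n]\bigr)(X)=\det[\ell_r(\phi_j)]_{r,j=1}^n.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are polynomial in $X$ and continuous in $t\in(0,1)$, so we may take $X\in\C^N$ and $t$ in general position. Set
$$
w(y):=\prod_{s=1}^N\frac{(qy/x_s;q)_\infty}{(ty/x_s;q)_\infty},\qquad
I_r(\phi):=\int_{x_{r+1}}^{x_r}\phi(y)w(y)\,d_qy.
$$
Okounkov's formula (\cite[Theorem I]{Ok}, \cite[Theorem 3.1]{O2}) says that $(\LL_Nf)(X)$ equals, up to a factor independent of $f$, the result of applying $I_1\otimes\dots\otimes I_n$ to $f(y_1,\dots,y_n)\det[y_r^{j-1}]$. Thus the left-hand side of \eqref{eqdet} is proportional to $\det[I_r(\phi_j)]$.

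Next, $\si(qy)w(qy)=\si(ty)w(y)$. With $G:=\si wF$ this gives
$$
w(y)(\DD F)(y)=\frac{G(y)-G(qy)}{y}.
$$
The $q$-integral telescopes, and $I_r(\DD F)=(1-q)(G(x_r)-G(x_{r+1}))=0$. So each $I_r$ is a linear combination of $\ell_1,\dots,\ell_n$, and the left-hand side of \eqref{eqdet} is proportional to the right-hand side. For $\phi_j=y^{j-1}$ both are equal to $1$.
\end{proof}

\section{Proof of Theorem A}\label{sect3}

Assume that $\mu$ is a link at $X$. We first show that every linear combination of the $\ell_r$ is a distribution with finitely many sign changes. We then solve the equation $\ell\circ\DD=0$ and show that a non-admissible $X$ produces a solution that oscillates near the origin.

\subsection{Compact support and uniqueness}
The relations $\ell_r(\DD y^m)=0$ form a linear recurrence for the moments of $\ell_r$. Its coefficients are bounded, and the leading one is at least $1-t^N$. Hence $|\ell_r(y^m)|\le C^{m+1}$ for some $C$.

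Write $\phi\mathbin{@}r$ for the list $1,y,\dots,y^{n-1}$ with its $r$th entry replaced by $\phi$. By \eqref{eqcoh} and \eqref{eqdet},
\begin{equation}\label{eqell}
\ell_r(\phi)=\int[\phi\mathbin{@}r]\,d\mu.
\end{equation}
The power sum $y_1^m+\dots+y_n^m$ equals $\sum_r[y^{m+r-1}\mathbin{@}r]$, so its integral is $O(C^m)$. Therefore $\mu$ is supported on tuples contained in $[-C,C]$. In particular it is determined by its moments, which proves the uniqueness claim.

Formula \eqref{eqell} now extends $\ell_r$ to a distribution supported in $[-C,C]$. Polynomials are dense in $C^n[-C,C]$, so for all smooth $F$ and $\phi_j$ we obtain
\begin{equation}\label{eqsmooth}
\ell_r(\DD F)=0,\qquad \int[\phi_1,\dots,\phi_n]\,d\mu=\det[\ell_r(\phi_j)].
\end{equation}
Let $\VV$ be the $n$-dimensional real space spanned by the $\ell_r$.

\subsection{Sign changes}
The next lemma is a variation-diminishing argument of the kind introduced by Gantmacher and Krein \cite{GK}.

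\begin{lemma}\label{lemsign}
Let $\ell\in\VV$, and let $\psi_0,\dots,\psi_n\ge0$ be smooth functions supported in disjoint bounded intervals, taken from left to right. Then the numbers $\ell(\psi_0),\dots,\ell(\psi_n)$ do not strictly alternate in sign.
\end{lemma}

\begin{proof}
Suppose that they do. Put $g_u(y):=(\pi\eta)^{-1/2}e^{-(u-y)^2/\eta}$. As $\eta\to0$, the integral $\int\psi_j(u)\ell(g_u)\,du$ tends to $\ell(\psi_j)$. So for small $\eta$ the continuous function $u\mapsto\ell(g_u)$ has $n$ distinct zeros $u_1,\dots,u_n$. Since $\ell\ne0$, it follows that $\det[\ell_r(g_{u_j})]=0$.

A nontrivial linear combination of $n$ distinct real exponentials has at most $n-1$ real zeros, counted with multiplicity. Hence the continuous function $[g_{u_1},\dots,g_{u_n}]$ vanishes nowhere on $\R^n$. Its integral against $\mu$ is then nonzero, which contradicts \eqref{eqsmooth}.
\end{proof}

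\subsection{Solutions on a half-line}
Let $m(y)$ be the multiplicity of $y$ as a root of $\si$. Let $k_+$, $k_-$ and $k_0$ be the numbers of positive, negative and zero roots, counted with multiplicity. Fix $\eps>0$ smaller than the moduli of all nonzero roots.

For $\ell\in\VV$ consider the distribution $u:=\ell/y$ on $(0,\infty)$. By \eqref{eqsmooth} it satisfies
\begin{equation}\label{eqPearson}
\si(y)\,u=q_*\bigl(\si(ty)\,u\bigr),
\end{equation}
where $q_*$ is the pushforward under $y\mapsto qy$. Let $\UU_+$ be the space of all real distributions on $(0,\infty)$ that have bounded support and satisfy \eqref{eqPearson}. Define $\UU_-$ in the same way on $(-\infty,0)$. We call the restriction of $u\in\UU_+$ to $(0,\eps)$ its \emph{tail}, and we denote by $d_+$ the dimension of the space of tails.

\begin{lemma}\label{lemqueue}
We have $\dim\UU_\pm=k_\pm$. If $d_+\le1$, then the positive roots of $\si$ are distinct and form an admissible set.
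\end{lemma}

\begin{proof}
Let $u\in\UU_+$. If $y$ lies in the support of $u$ and $\si(y)\ne0$, then $y/q$ lies in the support too. The support is bounded, so it is contained in the union of the progressions $xq^{\Z_{\ge0}}$ over the positive roots $x$. Thus $u=\sum_yu_y$, where $u_y$ is supported at $y$. Equation \eqref{eqPearson} says that $\si u_{qy}$ is the pushforward of $\si(t\,\cdot)u_y$.

Let $\mathcal E^k_y$ be the span of the delta function at $y$ and its derivatives of order less than $k$, with $\mathcal E^0_y=0$. On distributions supported at $y$, multiplication by a function with a zero of order $a$ at $y$ is surjective. It maps $\mathcal E_y^k$ onto $\mathcal E_y^{\max(k-a,0)}$, and the full preimage of $\mathcal E^k_y$ is $\mathcal E_y^{k+a}$.

We can therefore solve the equation downwards along each coset of $q^\Z$, with $m(y)$ free parameters at each point $y$. This gives $\dim\UU_+=k_+$, and likewise $\dim\UU_-=k_-$. Moreover, $u_y$ ranges over $\mathcal E_y^{\kappa(y)}$, where $\kappa(y)=0$ for large $y$ and
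\begin{equation}\label{eqqueue}
\kappa(qy)=\max\bigl(\kappa(y)-m(ty),\,0\bigr)+m(qy).
\end{equation}
For $y<\eps$ the passage from $u_y$ to $u_{qy}$ is invertible. Hence $d_+$ is the sum of $\kappa(y)$ over $y\in[q\eps,\eps)$.

The recursion \eqref{eqqueue} describes a queue. Regard multiple roots as distinct objects and move down a coset of $q^\Z$. On arriving at $y$, put the roots equal to $y$ in the queue, whose length then becomes $\kappa(y)$. Next, for each root $x'$ equal to $ty$, remove one root $x$ from the queue if there is any, and call $x'$ the \emph{successor} of $x$. Note that $x'/x\in tq^{\Z_{\ge0}}$.

Each positive root has at most one successor and is the successor of at most one root. A successor is strictly smaller than its predecessor. So the positive roots split into disjoint chains, and each chain ends in a root that never leaves the queue. The number of such roots is $d_+$. If $d_+\le1$, there is at most one chain.
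\end{proof}

\begin{lemma}\label{lemtail}
For $\ell\in\VV$, the tail of $\ell/y$ is a measure of constant sign.
\end{lemma}

\begin{proof}
Suppose that some $u_y$ with $y<\eps$ involves a derivative of the delta function. Then so does $u_{q^jy}$ for every $j\ge0$. Each of these distributions takes both signs on nonnegative test functions supported arbitrarily close to its point. This contradicts Lemma \ref{lemsign}, so the tail is a measure.

Its atoms satisfy $\si(qy)u(\{qy\})=\si(ty)u(\{y\})$, and $\si$ has constant sign on $(0,\eps)$. So the sign of an atom is preserved along its coset. Atoms of opposite signs on two cosets would give infinitely many alternations, again contradicting Lemma \ref{lemsign}.
\end{proof}

\subsection{End of proof}
Consider the restriction map
$$
\VV\to\UU_+\oplus\UU_-,\qquad \ell\mapsto(\ell/y)\big|_{\R\setminus\{0\}}.
$$
Its kernel consists of distributions supported at $0$. The coefficient of $y^{m+k_0-1}$ in $\DD y^m$ is a nonzero constant times $1-t^{k_0}q^m$, and there are no lower terms. This factor vanishes only when $k_0=m=0$. Hence the highest derivative occurring in an element of the kernel has order less than $k_0-1$, and the kernel has dimension at most $\max(k_0-1,0)$.

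We show that all roots are real and that $d_+\le1$.

\smallskip
\emph{Case} 1: $k_0\ge1$. The image has dimension at least $N-k_0\ge k_++k_-$. Therefore all roots are real and the restriction map is onto. By Lemma \ref{lemtail}, the space of tails consists of measures of constant sign. Such a linear space has dimension at most $1$.

\smallskip
\emph{Case} 2: $k_0=0$. The restriction map is injective, so $k_++k_-\ge N-1$. Nonreal roots come in pairs, so all roots are real and the image is a hyperplane. Suppose that $d_+\ge2$. Then there is $\ell\in\VV$ that vanishes on $(-\infty,0)$ and for which $u=\ell/y$ has a nonzero tail. By Lemma \ref{lemtail} we may assume that this tail is a nonnegative measure.

The function
$$
H(y):=\prod_{j\ge0}\frac{\si(tq^jy)}{\si(q^jy)}
$$
is smooth and positive on $(-\eps,\eps)$, and it satisfies $\si(y)H(y)=\si(ty)H(qy)$. Let $\chi$ be a smooth even function that equals $1$ near $0$, is nonincreasing in $|y|$, and is supported in $(-q\eps,q\eps)$. Then
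$$
\DD(H\chi)(y)=\si(y)H(y)\,\frac{\chi(y)-\chi(qy)}{y},
$$
which vanishes near $0$. Therefore
$$
0=\ell(\DD(H\chi))=\sum_{0<y<\eps}u(\{y\})\,\si(y)H(y)\,\bigl(\chi(y)-\chi(qy)\bigr).
$$
All terms have the same sign. They do not all vanish, because some coset carries nonzero atoms at all its points in $(0,\eps)$, and the differences $\chi(y)-\chi(qy)$ along it sum to $-1$. This is a contradiction, so $d_+\le1$.

\smallskip
By Lemma \ref{lemqueue} the positive roots form an admissible set. The same argument applies to the negative roots after the change $y\mapsto-y$. Thus $X\in\XX_N$. The converse is (O1), and Theorem A is proved. \qed

\section{Proof of Theorem B}\label{sect4}

Let $(X_N)$ be a Macdonald corners process. By Theorem A, almost surely $X_N\in\XX_N$, and the conditional law of $X_{N-1}$ given the higher levels is $\La^N_{N-1}(X_N,\cdot)$.

\smallskip
\emph{Step} 1. By (O1) the sequence $\|X_N\|$ is nondecreasing. Let $\rho_\infty$ be its limit, a tail-measurable random variable. By (O2),
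$$
\operatorname{Prob}(|X_1|>\rho)\ge c\,\operatorname{Prob}(\|X_N\|>\rho)
$$
for all $N$ and $\rho$. Hence $\rho_\infty<\infty$ almost surely.

\smallskip
\emph{Step} 2. Fix $\rho$ and a partition $\nu$. On the tail event $\{\rho_\infty\le\rho\}$, the sequence $P_\nu(X_N)/(t^N)_\nu$, $N\ge\ell(\nu)$, is a bounded reverse martingale by \eqref{eqL} and \eqref{eqcoh}. Since $(t^N)_\nu\to1$, the values $P_\nu(X_N)$ converge almost surely. The space $\XX_\infty[\rho]$ is compact and the functions $P_\nu$ separate its points, so $X_N$ converges to some $X_\infty\in\XX_\infty$.

The reverse martingale theorem also shows that the conditional expectation of $P_{\nu\mid N}(X_N)$ given the tail $\si$-algebra is $(t^N)_\nu P_\nu(X_\infty)$. By \eqref{eqinf}, the conditional law of $X_N$ given $X_\infty$ is $\La^\infty_N(X_\infty,\cdot)$. The law of $X_N$ and the links determine the law of $(X_1,\dots,X_N)$, so the law of $X_\infty$ determines the law of the process.

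\smallskip
\emph{Step} 3. Conversely, let $X\in\XX_\infty$. By (O3) and Kolmogorov's theorem there is a corners process with marginals $\La^\infty_N(X,\cdot)$. Letting $N\to\infty$ in \eqref{eqinf} gives $\E f(X_\infty)=f(X)$ for every symmetric function $f$. Applying this to $f$ and to $f^2$, we see that $X_\infty=X$ almost surely. Mixtures of these processes realize every law of $X_\infty$. \qed

\section{Quantum Hermitian matrices and their corners}\label{sect5}

From now on $t=q$.

\subsection{Standard facts}
The function algebra of the compact quantum group $U_q(N)$ is generated by the entries of a unitary matrix $U$ with $RU_2U_1=U_2U_1R$. Let $h$ be its Haar state. The conjugation action is the $*$-homomorphism $\alpha$ given by $\alpha(Z)=U^*ZU$, where the entries of $U$ commute with those of $Z$.

The averaging $E_N:=(\id\otimes h)\alpha$ projects $\Alg_N$ onto the invariants. It preserves adjoints and is linear over the invariants. A functional $\om$ is invariant if and only if $\om=\om\circ E_N$. The map $U\mapsto U\oplus1$ makes $U_q(N-1)$ a quantum subgroup of $U_q(N)$. For these facts see \cite{KS}.

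On $(\C^N)^{\otimes d}$, let $R_k$ be $R$ acting in the factors $k$ and $k+1$. These operators give a representation of the Hecke algebra of $S_d$. For $|\nu|=d$, let $\pi_\nu$ be a primitive idempotent of type $\nu$ and let $\Pi_\nu$ be the corresponding central idempotent. The labelling is such that $R_k$ acts by $v^{-1}$ in type $(d)$. Set
\begin{gather*}
Z_{\overline k}:=R_{k-1}\cdots R_1Z_1R_1^{-1}\cdots R_{k-1}^{-1},\qquad Z^{[d]}:=Z_{\overline1}\cdots Z_{\overline d},\\
\mathbf U:=U_d\cdots U_1,\qquad \tr_qA:=\sum_{i=1}^Nq^{N-i}A_{ii}.
\end{gather*}
The symbol $\tr_q$ also denotes the tensor powers of this trace. We use the following known facts; see \cite{KS}, \cite{IOP}, \cite{GPS}, \cite{JW}.

\smallskip
(R1) The matrix $Z^{[d]}$ commutes with the $R_k$, and $\alpha(Z^{[d]})=\mathbf U^{-1}Z^{[d]}\mathbf U$.

\smallskip
(R2) The scalar matrices commuting with $\mathbf U$ are exactly the elements of the image of the Hecke algebra. Moreover, $\tr_q\pi_\nu=s_\nu(1,q,\dots,q^{N-1})$.

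\smallskip
(R3) The formula $\ch_N(s_\nu):=\tr_q(\pi_\nu Z^{[d]})$ defines an algebra isomorphism from $\Sym(N)\otimes\C$ onto the algebra of invariants, and the invariants are central in $\Alg_N$.

\smallskip
(R4) The Newton identity holds:
\begin{equation}\label{eqNewton}
1+(1-q)\sum_{m\ge1}z^m\tr_q(Z^m)=\ch_N\Bigl(\prod_{i=1}^N\frac{1-qx_iz}{1-x_iz}\Bigr).
\end{equation}

The normalization is the one in which $Z=I$ has spectrum $(1,q,\dots,q^{N-1})$. By \eqref{eqNewton}, every real symmetric function is sent by $\ch_N$ to a real polynomial in the elements $\tr_q(Z^m)$, and this polynomial does not depend on $N$. In particular, $\ch_N(\Sym(N))$ consists of self-adjoint elements.

\subsection{Averaging a corner}
Let $Q$ be the coordinate projection of $\C^N$ onto $\C^{N-1}$, and let $Z':=QZQ$ be the corner. Put $\mathbf Q:=Q_1\cdots Q_d$. By \eqref{eqR}, $\mathbf Q$ commutes with the $R_k$, and on its range they act as the corresponding operators for $N-1$.

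\begin{lemma}\label{lemcorner}
The matrix $Z'$ satisfies \eqref{eqRE} for $N-1$, and $\mathbf QZ^{[d]}\mathbf Q=(Z')^{[d]}$ on the range of $\mathbf Q$.
\end{lemma}

\begin{proof}
For $j<N$ we have $R(e_N\otimes e_j)=e_j\otimes e_N$. Hence $Q_2RQ_2=RQ_1Q_2$, and so $Q_1Q_2\,Z_1RZ_1\,Q_1Q_2=Z'_1RZ'_1Q_1Q_2$. Compressing \eqref{eqRE} by $Q_1Q_2$ gives the first claim.

For the same reason, $R_{d-1}\cdots R_1$ sends a basis tensor with $e_N$ in the first factor only to a basis tensor with $e_N$ in the last factor. Such a tensor is annihilated by $Q_d$. Therefore $Q_dZ_{\overline d}\,\mathbf Q=Z'_{\overline d}\,\mathbf Q$. Since $Q_d$ commutes with $Z^{[d-1]}$, the second claim follows by induction on $d$.
\end{proof}

\begin{proposition}\label{propav}
For every $f\in\Sym(N-1)$,
\begin{equation}\label{eqav}
E_N\bigl(\ch_{N-1}(f)\bigr)=\ch_N(\LL_Nf).
\end{equation}
\end{proposition}

\begin{proof}
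By (R1), the entrywise average $E_N(Z^{[d]})$ is obtained by applying the map $A\mapsto h(\mathbf U^{-1}A\mathbf U)$ to $Z^{[d]}$. This map projects onto the commutant of $\mathbf U$ and is a bimodule map over that commutant. By (R2), $E_N(Z^{[d]})$ is thus a combination of elements of the Hecke algebra with coefficients in $\Alg_N$. By (R1) it commutes with the Hecke algebra, so it is a combination of the $\Pi_\nu$.

Multiplying by $\pi_\nu$ and taking $\tr_q$ determines the coefficients:
$$
E_N(Z^{[d]})=\sum_{|\nu|=d,\ \ell(\nu)\le N}\frac{\ch_N(s_\nu)}{s_\nu(1,q,\dots,q^{N-1})}\,\Pi_\nu.
$$
Now compress by $\mathbf Q$, use Lemma \ref{lemcorner}, multiply by $\pi_\nu$, and take the $q$-trace in dimension $N-1$. The result is
$$
E_N(\ch_{N-1}(s_\nu))=\frac{s_\nu(1,q,\dots,q^{N-2})}{s_\nu(1,q,\dots,q^{N-1})}\,\ch_N(s_\nu).
$$
By the hook-content formula, the fraction equals $(q^{N-1})_\nu/(q^N)_\nu$. This is \eqref{eqL}.
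\end{proof}

\section{Proof of Theorem C}\label{sect6}

\subsection{The spectra of corners}

\begin{proposition}\label{propspec}
Let $\om$ be a $\rho$-bounded invariant state on $\Alg_N$. Then the spectra $X_1,\dots,X_N$ of the corners have a joint law in the state $\om$. Almost surely $X_K\in\XX_K$ and $\|X_K\|\le\rho$ for all $K$. The conditional law of $X_{K-1}$ given $X_K,\dots,X_N$ is $\La^K_{K-1}(X_K,\cdot)$.
\end{proposition}

\begin{proof}
The elements $\ch_K(f)$, where $K\le N$ and $f\in\Sym(K)$, commute by (R3). In the GNS representation they are bounded self-adjoint operators. Their joint spectral measure at the cyclic vector defines random spectra $X_1,\dots,X_N$ with bounded coordinates. At this stage the coordinates may be nonreal.

Let $g$ be a polynomial in the elements $\ch_L(\cdot)$ with $K\le L\le N$. It is invariant under the subgroup $U_q(K)$, and so is $\om$. Averaging over that subgroup and using \eqref{eqav}, we get
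$$
\om\bigl(\ch_{K-1}(f)\,g\bigr)=\om\bigl(\ch_K(\LL_Kf)\,g\bigr).
$$
By the Weierstrass theorem this means that
$$
\E[f(X_{K-1})\mid X_K,\dots,X_N]=(\LL_Kf)(X_K).
$$

We now use induction on $K$. The spectrum $X_1$ is real. If $X_{K-1}$ is almost surely real, then its conditional law is a link at $X_K$. By Theorem A, $X_K\in\XX_K$ and the link is $\La^K_{K-1}(X_K,\cdot)$.

Finally, for each corner we have
\begin{equation}\label{eqnorm}
\|\tr_q(Z^m)\|\le\frac{\rho^m}{1-q}.
\end{equation}
Hence, almost surely, the rational function in \eqref{eqNewton} evaluated at $X_K$ has no poles in the disc $|z|<1/\rho$. A nonzero point $x\in X_K$ of maximal modulus gives a pole at $1/x$, since $x/q\notin X_K$. So $\|X_K\|\le\rho$.
\end{proof}

\subsection{Construction of states}
Classically, every spectrum in $[b,a]$ occurs in a corner of a matrix of twice the size with only the two eigenvalues $a$ and $b$. We follow the same route, starting from a numerical solution of \eqref{eqRE}. Solutions of this form are due to Noumi--Dijkhuizen--Sugitani \cite{NDS}; see also Mudrov \cite{Mu}.

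Fix $a>0>b$ and take $\zeta=(a,b)$. Define a real symmetric $2N\times2N$ matrix $J$ by
$$
Je_i=\sqrt{-ab}\;e_{2N+1-i}+\begin{cases}0,&i\le N,\\(a+b)e_i,&i>N.\end{cases}
$$
It satisfies $(J-a)(J-b)=0$.

\begin{lemma}\label{lemJ}
The assignment $Z\mapsto J$ defines a $*$-homomorphism $\chi_J:\Alg_{2N}\to\C$. It sends $\ch_{2N}(f)$ to $f(X^\circ)$, where
$$
X^\circ:=\{a,aq,\dots,aq^{N-1}\}\cup\{b,bq,\dots,bq^{N-1}\}\in\Om_{2N}(\zeta).
$$
\end{lemma}

\begin{proof}
Relabel $e_i$ as $f_{N+1/2-i}$. Then $J_1/\sqrt{-ab}$ and $R$ act on the tensors $f_j\otimes f_k$ by the usual formulas for the generators of a Hecke algebra of type $B_2$ with unequal parameters. The orbit of $f_j\otimes f_k$ under signed permutations spans the regular module if $0<j<k$. If $0<j=k$, it spans the module induced from the character $R\mapsto v^{-1}$. The braid relation of type $B_2$ is the first relation in \eqref{eqRE}.

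For $Z=J$, the left-hand side of \eqref{eqNewton} is a quadratic polynomial divided by $(1-az)(1-bz)$. It equals $1$ at $z=0$, and it equals $1-(1-q)\tr_qI=q^{2N}$ at $z=\infty$. Its derivative at $0$ is $(1-q)\tr_qJ=(a+b)(1-q^N)$. Hence it is
$$
\frac{(1-q^Naz)(1-q^Nbz)}{(1-az)(1-bz)},
$$
which is the product in \eqref{eqNewton} evaluated at $X^\circ$.
\end{proof}

\begin{lemma}\label{lemreach}
If $Y\in\Om_N(\zeta)$ is contained in $[b,a]$, then $\La^{2N}_N(X^\circ,Y)>0$.
\end{lemma}

\begin{proof}
For $t=q$, the set $\Om_K(\zeta)$ consists of all $K$-point subsets of $aq^\Z\cup bq^\Z$. Two such sets, listed in decreasing order, interlace if $x_{r+1}\le y_r\le x_r$ for all $r$, where $y_r$ may not equal the endpoint nearer to $0$ when both endpoints have the same sign \cite[Definitions 4.1 and 4.2]{O2}.

Given a configuration $W\subset[b,a]$, form the set $\{a,b\}\cup qW$ and delete either its smallest positive point or its largest negative point. The result has one point more than $W$, lies in $[b,a]$, and interlaces with $W$.

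Apply this operation $N$ times, starting from $Y$. Delete on the positive side as many times as $Y$ has positive points, and on the negative side the remaining times. This removes all the descendants of the points of $Y$ and leaves $X^\circ$. By (O1), the path so obtained has positive probability.
\end{proof}

\begin{proposition}\label{propexist}
If $X\in\XX_N$ and $\|X\|\le\rho$, where $\rho>0$, then $\om_X$ is a $\rho$-bounded state.
\end{proposition}

\begin{proof}
Let $a$ be the largest positive point of $X$, or $a=\rho$ if there is none. Let $b$ be its smallest negative point, or $b=-\rho$ if there is none. Consider the invariant functional
$$
\om^\circ:=\chi_J\circ E_{2N}=(\chi_J\otimes h)\alpha.
$$
It gives the moments of the matrix $U^*JU$ in the Haar state. Since $-\rho\le J\le\rho$, it is a $\rho$-bounded state.

Its restriction to $\Alg_N$ is invariant. By Lemma \ref{lemJ}, Proposition \ref{propav} and (O1), this restriction equals
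$$
\sum_Y\La^{2N}_N(X^\circ,Y)\,\om_Y.
$$

Let $a_1,\dots,a_N\in\Alg_N$, and define $p\in\Sym(N)$ by
$$
\ch_N(p)=E_N\Bigl(\sum_{i,j}a_i^*(\rho\,\delta_{ij}\pm z_{ij})a_j\Bigr).
$$
Take any $g\in\Sym(N)$. The element $\ch_N(g)$ is self-adjoint, invariant and central in $\Alg_N$. Applying \eqref{eqbdd} to $\om^\circ$ and the family $\ch_N(g)a_i$, we obtain
$$
\sum_Y\La^{2N}_N(X^\circ,Y)\,g(Y)^2\,p(Y)\ge0.
$$
By the Stone--Weierstrass theorem, $p\ge0$ on the closed support of $\La^{2N}_N(X^\circ,\cdot)$ in $\R^{(N)}$.

By Lemma \ref{lemreach} this support contains $X$. Indeed, if $X$ has fewer than $N$ nonzero points, it is a limit of configurations obtained by adding lattice points near $0$. Thus $p(X)\ge0$, which is \eqref{eqbdd} for $\om_X$. Adding the inequalities for the two signs shows that $\om_X$ is positive.
\end{proof}

\subsection{Completion of proof}
(i) If $X\in\XX_N$, then $\om_X$ is a bounded state by Proposition \ref{propexist}. Conversely, suppose that $\om_X$ is a state. The central element
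$$
\tr_q(Z^2)=\sum_{i,j}q^{N-i}z_{ji}^*z_{ji}
$$
acts by a scalar in its GNS representation, so $\om_X$ is bounded. In this state $X_N=X$ almost surely, and Proposition \ref{propspec} gives $X\in\XX_N$.

Any bounded invariant state satisfies $\om=\om\circ E_N=\E\,\om_{X_N}$, and it determines the law of $X_N$. This identifies the extreme states. The two sides of \eqref{eqbranch} are $U_q(N-1)$-invariant, and they agree on the invariants by \eqref{eqav} and \eqref{eqcoh}. Hence they coincide.

\smallskip
(ii) For $X\in\XX_\infty$ put
$$
\om_X\big|_{\Alg_N}:=\int\om_Y\,\La^\infty_N(X,dY).
$$
These functionals are consistent by \eqref{eqbranch}. By Proposition \ref{propexist} they define an invariant state, which is $\rho$-bounded whenever $\|X\|\le\rho$. Its values on the invariants are given by \eqref{eqinf}, and they determine it. So \eqref{eqdec} is a $\rho$-bounded invariant state for every probability measure $M$ on $\XX_\infty[\rho]$.

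Conversely, let $\om$ be a $\rho$-bounded invariant state on $\Alg_\infty$. By Proposition \ref{propspec}, the spectra of its corners form a Macdonald corners process with $\|X_N\|\le\rho$. Let $M$ be the law of the limit $X_\infty$ provided by Theorem B. Then
$$
\om\big|_{\Alg_N}=\E\,\om_{X_N}=\int\om_X\big|_{\Alg_N}\,M(dX),
$$
which is \eqref{eqdec}. The state determines the laws of the $X_N$, so $M$ is unique by Theorem B.

\smallskip
(iii) The first claim has just been proved. Let $\xi$ be the cyclic vector and let $f$ be a real symmetric function. By \eqref{eqNewton} and \eqref{eqnorm}, the operators $\ch_N(f)$ are uniformly bounded. If $a\in\Alg_K$ and $N,N'\ge K$, then $a$ commutes with $\ch_N(f)$ and $\ch_{N'}(f)$. Therefore
$$
\bigl\|(\ch_N(f)-\ch_{N'}(f))\,a\xi\bigr\|^2\le\|a\|^2\,\E\bigl(f(X_N)-f(X_{N'})\bigr)^2,
$$
and the right-hand side tends to $0$ by Theorem B. Hence $\ch_N(f)$ converges strongly, and the limit commutes with every $\Alg_K$.

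For $\om=\om_X$ the limit is the scalar $f(X)$. Symmetric functions separate the points of $\XX_\infty$, so there is no nonzero intertwiner between the representations attached to distinct points. This completes the proof of Theorem C. \qed

\subsection{Remark on unbounded matrices}\label{sectunb}
Let $\mathcal C_\rho$ be the $C^*$-completion of $\Alg_\infty$ with respect to all representations in which $-\rho\le Z\le\rho$. Let $\mathcal B$ be the $C^*$-algebra of bounded elements of $\varprojlim_\rho\mathcal C_\rho$. It plays the role of the algebra of bounded continuous functions on matrices.

Each $\om_X$ defines a state on $\mathcal B$, which depends continuously on $X\in\XX_\infty[\rho]$. So \eqref{eqdec} defines a state on $\mathcal B$ for an arbitrary probability measure $M$ on $\XX_\infty$. The states obtained in this way are exactly the countable convex combinations of bounded invariant states. Such a state determines $M$, because $\mathcal B$ contains all bounded continuous functions of the spectra $X_N$. In this sense the interpretation of section \ref{sectzw} applies to all series of $q$-zw-measures.

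\end{document}
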